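\documentclass[aps,prd,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{The self-force and dynamical friction
       for a small black hole in collisionless matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mass $\mu$ that moves through self-gravitating collisionless matter
raises a wake, and the usual singular field no longer removes the
divergence of the force on it. We give a closed-form singular field $h^S$
that includes the wake, for any smooth distribution of massive particles at
any density, and show that the remainder $h^R$ of the metric perturbation
is $C^1$. Linear theory leaves one length in $h^S$ free. Matched asymptotic
expansions fix it in terms of the momentum-transfer cross section of the
Schwarzschild geometry. With that choice, a non-rotating black hole in the
background $g^0$ follows a geodesic of $g^0+h^R$ through $O(\mu)$. This
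accounts for radiation reaction, dynamical friction and accretion drag,
with no cutoff. We also obtain the equation of motion of a Kerr hole, in
which only the Weyl part of the spin-curvature force appears.
\end{abstract}
\maketitle

The self-force on a small body inside matter can be sought by perturbation
analysis, as it is in vacuum. We take the background to be a smooth
solution $(g^0,f^0)$ of the Einstein--Vlasov equations,
\begin{equation}
  G_{ab}=8\pi T_{ab},\qquad
  T_{ab}=\int f\,p_ap_b\,\frac{d^4p}{\sqrt{-g}},\qquad
  \{f,\,g^{ab}p_ap_b\}=0 .
\end{equation}
Here $f(x^a,p_a)$ is the distribution function and $\{x^a,p_b\}=\delta^a_b$.
The momenta in the support of $f^0$ are future timelike and are locally
confined to a compact set. A single species is covered by spreading its
rest mass over an interval. No symmetry is assumed, and the density may be
as large as $1/{\cal R}^2$, where ${\cal R}$ is the length scale of the
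background. A point mass $\mu$ on a geodesic $\Gamma$ produces linear
perturbations $h^\mu$ and $\delta f$, which we take in the Lorenz gauge.

Matter adds two difficulties to the familiar $\mu/r$ divergence of $h^\mu$.
First, the wake has a density of order $\mu/(r{\cal R}^2)$, and its pull on
the mass diverges logarithmically. Second, a black hole captures or
strongly scatters the particles that pass within a few $\mu$ of it. These
exert a force of order $\mu^2/{\cal R}^2$, as large as the self-force
itself, and linear theory cannot describe them.

Neither difficulty arises in vacuum, where the equation of motion is due to
Mino, Sasaki and Tanaka and to Quinn and Wald \cite{MSTQW}. Detweiler
\cite{Det} subtracted from $h^\mu$ an explicit tidally distorted monopole
$h^S$. He found that $h^R=h^\mu-h^S$ is $C^1$ and that a small black hole
follows a geodesic of $g^0+h^R$. The remainder was later made smooth
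\cite{DW}, and the derivation was made systematic \cite{GW} and carried to
second order \cite{second}. Families of exact vacuum solutions containing a
small black hole have also been constructed \cite{Hintz}. Scalar and
electromagnetic backgrounds are treated in Ref.~\cite{ZP}.

The drag of a uniform medium is known when a largest impact parameter is
imposed by hand. This goes back to Chandrasekhar \cite{Chandra}, and it has
been extended to relativistic speeds \cite{Syer} and to strong scattering
and capture \cite{Traykova,Dyson}. Datta \cite{Datta} and Modrekiladze,
Rothstein and Wilson-Gerow \cite{MRW} recently identified this drag as a
part of the self-force. The work closest to ours is that of Wilson-Gerow
\cite{WG}, who uses an effective field theory at first order in the density
on a vacuum black hole background. He renormalizes the force from the
exchange of fluid excitations, and fixes its finite part for cold dust. He
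lists three pieces of the force as still missing: the contact terms in the
response of the medium, the coupling of $h^\mu$ to the mean field of the
medium, and accretion.

Here we obtain the whole $O(\mu)$ acceleration, to all orders in the
density, for an arbitrary geodesic and an arbitrary smooth velocity
distribution. Equations (\ref{hS})--(\ref{hW}) give $h^S$, and we prove
that $h^R$ is $C^1$. We then derive from the Einstein equations the law of
motion, Eq.~(\ref{eom}) for a non-rotating hole and Eq.~(\ref{kerr}) for a
rotating one. For $f^0=0$ and no spin this is the law of Ref.~\cite{Det}.
The regularity of $h^R$ is a theorem about the linearized equations. The
law of motion has the same status as the vacuum derivations
\cite{Det,GW,second}: we assume, and do not prove, that there is a family
of solutions with the matched expansions specified below.

The singular field is simplest in Fermi normal coordinates $(t,x^i)$ about
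$\Gamma$ \cite{MTW}. With $r=|\vec x|$ and $n^i=x^i/r$, the background is
$g^0=\eta+{}_2H+O(r^3)$, where
\begin{equation}
  {}_2H_{ab}dx^adx^b=-\big(R_{titj}\,dt^2+\tfrac43R_{tikj}\,dt\,dx^k
     +\tfrac13R_{kilj}\,dx^kdx^l\big)x^ix^j .
\label{H2}
\end{equation}
Extend the four-velocity $u^a$ off $\Gamma$ by parallel transport along the
radial geodesics, and let $e_{ab}=g^0_{ab}+2u_au_b$. From the curvature on
$\Gamma$ form
\begin{equation}
  Q_{ij}=\tfrac13R_{titj}-\tfrac16R_{ij},\qquad
  X_{ab}=4R_{acbd}u^cu^d-4u_{(a}R_{b)c}u^c+R\,e_{ab}.
\end{equation}

We regard the matter at a point of $\Gamma$ as a sum of beams, with the
measure $dN=f^0d^4p$. A beam has momentum $p^a=(E,p\nu^i)$, where $\nu^i$
is a unit vector, speed $v=p/E$ and rest mass $m=(E^2-p^2)^{1/2}$. At a
large impact parameter $b$ it is deflected through the angle $2\kappa/b$,
where
\begin{equation}
  \kappa=\mu(E^2+p^2)/p^2=\mu(1+v^2)/v^2 .
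\end{equation}
For each beam put $z=\nu_ix^i$ and
\begin{equation}
  \Lambda=\ln\frac{r-z}{\ell},\qquad A=z\Lambda+r,\qquad
  C_i=\tfrac12(x_i-z\nu_i)(\Lambda-\tfrac12)-\tfrac12r\nu_i,\qquad C_t=0 .
\end{equation}
The length $\ell$ is arbitrary. It may depend on $v$, as long as
$\ln\ell=O(1+|\ln v|)$. The function $\Lambda$ is harmonic except on the
downstream axis, where it behaves as twice the logarithm of the distance
from that axis. With $\Delta$ the flat Laplacian, it follows that
\begin{equation}
  \partial_z\Lambda=-\frac1r,\qquad \partial_zA=\Lambda,\qquad
  \Delta C_i=\partial_i\Lambda,\qquad
  \Delta A=4\pi\int_0^\infty\zeta\,\delta^3(\vec x-\zeta\vec\nu)\,d\zeta .
\label{ids}
\end{equation}

The singular field is
\begin{align}
  h^S&={}_0h+{}_2h+h^W,\qquad {}_0h_{ab}=2\mu\,e_{ab}/r,
\label{hS}\\
  {}_2h_{ab}&=\mu\big(Q_{kk}\,r-Q_{ij}x^ix^j/r\big)e_{ab}-\mu\,r\,X_{ab},
\label{h2}\\
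  h^W_{ab}&=-16\pi\int\kappa\Big[\big(p_ap_b+\tfrac12m^2\eta_{ab}\big)A
       -2p\,p_{(a}C_{b)}\Big]dN .
\label{hW}
\end{align}
The first two terms are the monopole and its distortion by curvature. In
vacuum they reduce to the known Lorenz-gauge expansion \cite{PPV}. The
third is the field of the wake. Its integral converges at $v=0$, because
$\kappa\sim v^{-2}$ and $dN\sim v^2dv$. The integration over $\nu^i$ is a
spherical convolution with a smooth weight, so $h^W$ is smooth for $r>0$.
It is the sum of a function homogeneous of degree one and a linear function
times $\ln r$. As a check, the identities $\partial_iC_i=\Lambda$ and
$\partial_zC_i=-n_i/2$ show that it obeys the Lorenz condition at leading
order.

To see that $h^R=h^\mu-h^S$ is $C^1$, we first eliminate $\delta f$. Let
$\Phi_s$ be the geodesic flow of $g^0$ on phase space, and let
$w=h^{ab}p_ap_b/2$. The linearized Vlasov equation says that the derivative
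of $\delta f$ along the flow is $\{f^0,w\}$. The flow preserves both $f^0$
and the bracket. Choose a smooth cutoff $\vartheta(s)$ that equals one near
$s=0$ and vanishes outside a short interval. Integration by parts in $s$
then gives
\begin{equation}
  \delta f=\{f^0,\chi\}+\delta f_{\rm old},\qquad
  \chi=\int_0^\infty\vartheta\;w\circ\Phi_{-s}\,ds,\qquad
  \delta f_{\rm old}=-\int_0^\infty\vartheta'\;\delta f\circ\Phi_{-s}\,ds .
\end{equation}

We assume that no singularity arrives from the past at the segment of
$\Gamma$ under study. Precisely, in a neighborhood of that segment $h^\mu$
is smooth off $\Gamma$, and the stress tensor of $\delta f_{\rm old}$ is
smooth. The first condition is the one used in Ref.~\cite{Det}. The second
holds, for smooth initial $\delta f$, if no particle trajectory joins the
segment to an earlier conjugate point. For then
$(s,p^a)\mapsto\exp_x(-sp^a)$ is a submersion, and the distant past acts
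through a smooth kernel.

Let $Kh$ be the change in $T_{ab}-\frac12g_{ab}T$ that is produced by $h$
and $\{f^0,\chi\}$. Up to a smooth source, the linearized Einstein
equations are
\begin{equation}
  (Lh^\mu)_{ab}=-8\pi\mu\,e_{ab}\,\delta^3(\vec x),\qquad
  (Lh)_{ab}\equiv\nabla^c\nabla_ch_{ab}+2R_{acbd}h^{cd}
     -2R_{(a}{}^ch_{b)c}+16\pi(Kh)_{ab}.
\label{L}
\end{equation}
The operator $K$ is pseudodifferential of order zero, by an argument
familiar from the geodesic X-ray transform \cite{SU}. After integration by
parts in $p_a$, its nonlocal part consists of terms $\int F\chi\,d^4p$ and
their first derivatives, where $F$ is smooth and has the support of $f^0$.
Substitute $y^a=sp^a$. Each such term becomes an integral of
$h(\exp_x(-y))$ against a kernel of the form
$\int\vartheta(s)\,s^{-4}\tilde F(x,y/s)\,ds$, times parallel propagators.
This kernel is smooth for $y\neq0$ and homogeneous of degree $-3$ for small
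$y$. In four dimensions it defines a classical pseudodifferential operator
of order $-1$, and the derivative raises the order to zero.

Denote by $I^d$ the distributions that near $\Gamma$ have the form
$\int e^{i\vec\xi\cdot\vec x}\alpha(t,\vec\xi\,)\,d^3\xi$, with $\alpha$ a
classical symbol of order $d$ that is smooth in $t$. We use three standard
facts \cite{Hormander}. A pseudodifferential operator of order $j$ maps
$I^d$ to $I^{d+j}$, and it multiplies the leading part of $\alpha$ by its
principal symbol. A smooth factor that vanishes on $\Gamma$ lowers $d$ by
one. Finally, $I^{-3-j}$ contains the functions that are smooth for $r>0$
and homogeneous of degree $j>-3$, and also $\ln r$ times a homogeneous
polynomial of degree $j$. Thus ${}_0h\in I^{-2}$, while ${}_2h$ and $h^W$
lie in $I^{-4}$. We write $\simeq$ for equality modulo $I^{-3}$.

To this accuracy $K\,{}_0h$ depends only on the principal symbol of $K$. It
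may therefore be computed in flat spacetime, with $f^0$ frozen at its value
on $\Gamma$ and with $h_{ab}=2\mu\delta_{ab}/r$. Dropping the cutoff
$\vartheta$ changes the result by a smooth function, because for $s$
bounded away from zero the momentum integral is a convolution with a smooth
weight. Then $\delta f=-(\partial f^0/\partial p_i)\,\partial_i\chi$, and
Eq.~(\ref{ids}) gives
\begin{equation}
  \partial_i\chi=\mu(E^2+p^2)\int_0^\infty
     \partial_i\frac{1}{|\vec x-s\vec p\,|}\,ds=-p\kappa\,\Delta C_i,
  \qquad
  \frac{\partial}{\partial p_i}\,\partial_i\chi=\frac{2\mu}{r}+\kappa\,\Delta A .
\end{equation}
Integrate by parts in $p_i$; there is no boundary term at $p=0$, where
$\partial_i\chi$ grows only as $1/p$. The term $2\mu/r$ cancels against the
change in $1/\sqrt{-g}$, which leaves
\begin{equation}
  \delta T_{ab}=\int\kappa\big[p_ap_b\,\Delta A-2p\,p_{(a}\Delta C_{b)}\big]dN,
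  \qquad
  \delta T=\eta^{ab}\delta T_{ab}-h^{ab}T_{ab}=-\int\kappa\,m^2\Delta A\,dN .
\end{equation}
Since $R=-8\pi T$, we have
\begin{equation}
  16\pi K\,{}_0h\simeq-\Delta h^W+R\;{}_0h .
\label{Kh}
\end{equation}

The other terms of $L\,{}_0h$ are local. Equation (\ref{H2}) gives
$\ln\sqrt{-g^0}=Q_{ij}x^ix^j+O(r^3)$, and $\nabla^ar$ is the unit radial
vector. Hence
$\nabla^c\nabla_c\,r^{-1}\simeq-4\pi\delta^3(\vec x)-2Q_{ij}x^ix^j/r^3$. By
construction the radial derivative of $e_{ab}$ vanishes everywhere, and
$\nabla^c\nabla_ce_{ab}$ vanishes on $\Gamma$. Adding the curvature terms
and Eq.~(\ref{Kh}), we find
\begin{equation}
  (L\,{}_0h)_{ab}\simeq-8\pi\mu\,e_{ab}\,\delta^3(\vec x)
    -\frac{4\mu}{r^3}Q_{ij}x^ix^j\,e_{ab}+\frac{2\mu}{r}X_{ab}-\Delta h^W_{ab}.
\label{L0h}
\end{equation}
On $I^{-4}$ we have $L\simeq\Delta$. Also $\Delta r=2/r$ and
$\Delta(Q_{ij}x^ix^j/r)=2Q_{kk}/r-4Q_{ij}x^ix^j/r^3$. So
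$L({}_2h+h^W)$ cancels the last three terms of Eq.~(\ref{L0h}), and
$Lh^R\in I^{-3}$.

Now $L$ has the principal symbol of the scalar wave operator. By elliptic
regularity, the wave front set of $h^R$ contains only null covectors and
covectors normal to $\Gamma$. A null singularity would propagate along a
null geodesic \cite{Hormander} to points off $\Gamma$, where $h^R$ is
smooth, so there is none. The normal covectors are spacelike, and there $L$
has a parametrix of order $-2$. Therefore $h^R\in I^{-5}$. The amplitudes
of its first derivatives are $O(|\xi|^{-4})$. It follows that $h^R$ is
$C^1$, that $\nabla h^R$ is H\"older continuous with every exponent below
one, and that $h^R$ differs from its Taylor polynomial of degree one in
$x^i$ by $O(\mu r^2\ln r)$.

The split still depends on $\ell$. A change of $\ell$ adds to $h^R$ a term
linear in $x^i$, and this does alter the geodesics of $g^0+h^R$. Let
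$\langle\ \rangle$ denote the average over a sphere of radius $r$. From
$h^W_{tt}=-(8\pi/\mu)\int p^2\kappa^2A\,dN$, together with
$\langle\partial_iA\rangle=\nu_i\langle\Lambda\rangle$ and
$\langle\ln(1-z/r)\rangle=\ln2-1$, we obtain
\begin{equation}
  \frac{\mu}{2}\langle\partial_ih^W_{tt}\rangle
   =-4\pi\int p^2\kappa^2\Big(\ln\frac{2r}{\ell}-1\Big)\nu_i\,dN .
\label{avg}
\end{equation}
This also shows that $h^W$ cannot be left out of $h^S$. Without it the
force in general diverges, even after averaging over angles.

The right value of $\ell$ is set by scattering in the Schwarzschild
geometry. A particle is captured when $b<b_c$, where
$b_c^2=\mu^2[8v^4+20v^2-1+(1+8v^2)^{3/2}]/(2v^4)$. Otherwise it is
deflected through the angle
\begin{equation}
  \Theta=2b\int_0^{y_0}\big[1+2\mu y(v^{-2}-1)-b^2y^2(1-2\mu y)\big]^{-1/2}dy-\pi,
\end{equation}
with $y_0$ the first positive zero of the bracket. Define $b_*(v)$ through
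the momentum-transfer cross section,
\begin{equation}
  \sigma(b_1)\equiv\pi b_c^2+2\pi\int_{b_c}^{b_1}(1-\cos\Theta)\,b\,db
   =4\pi\kappa^2\ln\frac{b_1}{b_*}+o(1),\qquad b_1\rightarrow\infty .
\label{bstar}
\end{equation}
This is the cross section studied in Ref.~\cite{Traykova}. We claim that
the acceleration $a_i$ of a non-rotating hole, measured in the metric
$g^0+h^R$, is given by
\begin{equation}
  \mu a_i=4\pi\mu^2\int\frac{(E^2+p^2)^2}{p^2}\,
     \ln\frac{\ell}{b_*(v)}\;\nu_i\,dN+o(\mu^2).
\label{eom}
\end{equation}
In particular, {\it for $\ell=b_*(v)$ the worldline is a geodesic of
$g^0+h^R$}.

To derive Eq.~(\ref{eom}), consider a family $(g(\mu),f(\mu))$ of solutions
of the Einstein--Vlasov equations with the following three properties.

(a) At fixed points off $\Gamma$, $g(\mu)=g^0+h^\mu+o(\mu)$.

(b) The hole is centered on a worldline $\Gamma'$ that differs from
$\Gamma$ at first order. There are coordinates that agree, to $o(\mu)$,
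with Fermi coordinates of $g^0+h^R$ about $\Gamma'$; here $h^R$ may be
replaced by its Taylor polynomial. In them, at fixed $t$ and $x^i/\mu$,
\begin{equation}
  g(\mu)=g^{\rm Schw}+\mu^2\gamma(t,x^i/\mu)+o(\mu^2),
\label{inner}
\end{equation}
and this may be differentiated in $t$ and $x^i/\mu$. The metric
$g^{\rm Schw}$ is in isotropic form, and its mass may drift by $o(\mu)$. In
the same limit $f(\mu)$, with its moments, tends to a bounded stationary
solution of the Vlasov equation on $g^{\rm Schw}$. This solution equals
$f^0|_\Gamma$ on orbits that come in from infinity, and it vanishes on
orbits that come out of the past horizon. On bound orbits it is otherwise
arbitrary.

(c) The two expansions match. That is, for $r\gg\mu$ the terms of
$\mu^2\gamma$ of order $r^2$ and $\mu r$ are those of $g^0+h^R+h^S$:
\begin{equation}
  \mu^2\gamma={}_2H+k+o(\mu r),\qquad
  k_{tt}=-2a_ix^i+h^W_{tt}+(\text{terms even in }\vec x).
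\label{match}
\end{equation}
The gradient of the remainder is $o(\mu)$.

The form of $k$ in Eq.~(\ref{match}) follows from the regularity of $h^R$.
The Fermi coordinates absorb its Taylor polynomial, apart from the
acceleration term, and the rest of $h^R$ is of higher order. The $tt$
components of ${}_0h$ and ${}_2h$ are even. As in vacuum \cite{Det,GW},
Eq.~(\ref{inner}) has no term of order $\mu$; the matter first enters at
order $\mu^2$. Powers of $\ln\mu$ may appear in $\gamma$. The argument
below is linear in $\gamma$ and applies to each power separately.

We use the surface integrals of Thorne and Hartle \cite{TH}. On any
coordinate sphere, the Einstein equations imply
\begin{equation}
  \frac{dP^i}{dt}=-\oint(-g)\,t^{ij}n_j\,dS+J^i,\qquad
  J^i\equiv-\oint(-g)\,T^{ij}n_j\,dS .
\label{balance}
\end{equation}
Here $t^{ab}$ is the Landau--Lifshitz pseudotensor, and $P^i$ is a surface
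integral linear in the first derivatives of
${\mathfrak g}^{ab}=\sqrt{-g}\,g^{ab}$ \cite{MTW}. We take the order
$\mu^2$ of this identity at fixed $r/\mu$, and then let
$r/\mu\rightarrow\infty$. By inversion symmetry, $g^{\rm Schw}$ contributes
neither to $P^i$ nor to the flux of $t^{ij}$, even if its mass varies. The
contribution of $\gamma$ to $dP^i/dt$ is $O(\mu^3)$. So the two fluxes must
cancel. In $t^{ij}$ we need only the terms linear in $\gamma$, and time
derivatives may be dropped.

The field ${}_2H$ gives no gravitational flux. Its $tt$ and $ij$ components
produce a $t^{ij}$ that is even in $\vec x$, and its $ti$ components cannot
enter linearly, by symmetry under $t\rightarrow-t$. In the terms containing
$k$, the only part of $g^{\rm Schw}$ that survives the limit is
${\mathfrak g}^{tt}=-1-4U$, with $U=\mu/r$. In the absence of time
derivatives, the gradient of ${\mathfrak g}^{tt}$ occurs in just one term of
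$16\pi t^{ij}$, namely
\[
  \tfrac18(2\delta^{ik}\delta^{jl}-\delta^{ij}\delta^{kl})
  (2\eta_{ac}\eta_{bd}-\eta_{ab}\eta_{cd})\,
  \partial_k{\mathfrak g}^{ab}\,\partial_l{\mathfrak g}^{cd}.
\]
The cross term is therefore
$8\pi t^{ij}=2\,\partial_{(i}U\,\partial_{j)}k_{tt}
-\delta_{ij}\,\partial_lU\,\partial_lk_{tt}$, and its outward flux is
$-\frac12\mu\langle\partial_ik_{tt}\rangle$. This is the angle average that
Gralla found in vacuum \cite{Gralla}. With Eqs.~(\ref{avg}) and
(\ref{match}), the balance becomes
\begin{equation}
  \mu a_i=\lim_{r/\mu\rightarrow\infty}\Big[J_i
    -4\pi\int p^2\kappa^2\Big(\ln\frac{2r}{\ell}-1\Big)\nu_i\,dN\Big].
\label{limit}
\end{equation}

It remains to find $J_i$. In isotropic coordinates
$(-g)T^{ij}=(1-\mu^2/4r^2)\sqrt{-g}\,T^j{}_i$. The first factor is constant
on the sphere and does not affect the limit. So $J_i$ is the sum, over the
particles that enter the sphere in unit time, of the covariant momentum
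$q_i$ that they lose inside it. A beam sends $p\,dN\,d^2b$ particles per
unit time through an element $d^2b$ of impact parameters. By axial
symmetry, its contribution has the form $p^2\,\Sigma(r)\,\nu_i\,dN$.

Choose $b_1$ with $\kappa\ll b_1\le r/2$. As $r\rightarrow\infty$, the
orbits with $b<b_1$ contribute $\sigma(b_1)$ to $\Sigma$. For the other
orbits we use the mass shell condition, which reads
\[
  q_iq_i=p^2\big[1+2\kappa/r+O(\kappa\mu/r^2)\big].
\]
The paths are thus those of a Newtonian central force problem with angular
momentum $pb$. Let $\lambda_i$ be the direction of periapsis, and let
$\phi$ be the angle measured from it. Along an orbit,
\begin{equation}
  \frac{dq_i}{d\phi}=-\frac{p\kappa}{b}\big[1+O(\mu/b)\big]n_i,\qquad
  \frac br=\cos\phi+O(\kappa/b).
\label{orbit}
\end{equation}
These estimates are uniform in $v$, because $\mu<\kappa$. The orbit is
symmetric about periapsis, so the momentum lost inside the sphere is
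exactly parallel to $\lambda_i$. By Eq.~(\ref{orbit}) its magnitude is
$(2p\kappa/b)[(1-b^2/r^2)^{1/2}+O(\sqrt{\kappa/b}\,)]$, where the root is
taken as zero for $b>r$. Averaging around the beam replaces $\lambda_i$ by
$\nu_i\sin(\Theta/2)$, and $\sin(\Theta/2)=(\kappa/b)[1+O(\kappa/b)]$. This
last estimate also shows that $b_*$ exists. The orbits with $b>b_1$
therefore contribute to $\Sigma$ the amount
\begin{equation}
  4\pi\kappa^2\bigg[\int_{b_1}^r\Big(1-\frac{b^2}{r^2}\Big)^{1/2}\frac{db}{b}
     +O\big(\sqrt{\kappa/b_1}\,\big)\bigg]
  =4\pi\kappa^2\Big[\ln\frac{2r}{b_1}-1+O(b_1^2/r^2)
     +O\big(\sqrt{\kappa/b_1}\,\big)\Big].
\label{far}
\end{equation}
Let $r\rightarrow\infty$ and then $b_1\rightarrow\infty$. By
Eq.~(\ref{bstar}), for each beam,
\begin{equation}
  \Sigma(r)-4\pi\kappa^2\Big(\ln\frac{2r}{b_*}-1\Big)\rightarrow0 .
\label{Sigma}
\end{equation}

Some care is needed in integrating Eq.~(\ref{Sigma}) over the beams,
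because $\kappa$ is unbounded as $v\rightarrow0$. Fix a small number
$\epsilon$. For the beams with $\kappa\le\epsilon r$, use Eq.~(\ref{far})
with $b_1=\kappa/(2\epsilon)$. The orbits with $b<b_1$ have $q_i=O(p)$ on
the sphere, so they add $O(\kappa^2)$ to $\Sigma$. Hence $\ln(b_*/\kappa)$
is bounded, and the left side of Eq.~(\ref{Sigma}) is $O(\kappa^2)$
uniformly in $r$ and $v$. Since $p^2\kappa^2=O(\mu^2/v^2)$ is integrable,
dominated convergence applies to these beams.

The remaining particles either have $\kappa>\epsilon r$ or are bound to the
hole. On the sphere they all have $q_iq_i=O(\mu/r)$. As $f$ is bounded,
their stress is $O((\mu/r)^{5/2})$ and their flux is
$O(\mu^2\sqrt{\mu/r}\,)$. The integral of $p^2\kappa^2[\ln(2r/b_*)-1]$ over
the beams with $\kappa>\epsilon r$ is of the same order. Both vanish in the
limit. We may thus insert Eq.~(\ref{Sigma}) in Eq.~(\ref{limit}). The terms
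$\ln2r-1$ cancel, and Eq.~(\ref{eom}) follows.

One application is to an orbit inside a spherical dark matter spike around
a large black hole. The linear equations are solved for the spherical
harmonic modes of $h^\mu$. The modes of $h^S$, with $\ell=b_*$ and any
smooth extension away from $\Gamma$, are then subtracted. Harmonic series
on the sphere converge uniformly for H\"older exponents above $1/2$
\cite{Ragozin}, so the modes of $\nabla h^R$ sum to the correct value on
$\Gamma$. This procedure can be compared with Ref.~\cite{WG}. For one beam,
the average of $\frac12\mu\,\partial_ih^W_{tt}$ over a circle of radius $r$
in a plane containing $\nu^i$ is
$4\pi p^2\kappa^2\ln(2\ell/r)\,\nu_i\,dN$. This agrees with Eq.~(34) of
that paper for dust, with $\ell$ in place of the largest impact parameter.

A simpler example shows how $h^R$ supplies the upper limit of the Coulomb
logarithm. Take a slow uniform beam of density $\rho$ and negligible
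self-gravity, in which the wake has been growing for a time $t$. The
integral in Eq.~(\ref{ids}) then stops at $\zeta=vt$, and the potential of
the wake is
\[
  4\pi\rho\kappa\int_0^{vt}\frac{\zeta\,d\zeta}{|\vec x-\zeta\vec\nu|}
  =4\pi\rho\kappa\Big[-A+vt+z\Big(\ln\frac{2vt}{\ell}-1\Big)\Big]+O(r^2).
\]
The first term is $h^W_{tt}/2$, and the others belong to $h^R_{tt}/2$.
Rutherford scattering gives $b_*=\mu/v^2$. The total force is
$4\pi\rho\mu^2v^{-2}[\ln(2v^3t/\mu)-1]$, which is Chandrasekhar's formula
with a definite logarithm and no dependence on $\ell$.

The analysis extends to a Kerr hole with spin $\vec S$, where
$|\vec S|\le\mu^2$. The spin does not enter $h^\mu$, so $h^S$ and $h^R$ are
unchanged. In (b) we use the Kerr metric. Write the Boyer--Lindquist radius
as $\varrho(1+\mu/2\varrho)^2$, and treat $\varrho$ and the two angles as
oblate spheroidal coordinates for $\vec x$, with focal radius
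$|\vec S|/\mu$. The metric is then symmetric under inversion. It equals
$g^{\rm Schw}+2G_i\,dt\,dx^i+O(\mu^3/r^3)$, with
$\vec G=-2\vec S\times\vec x/r^3$. Let $p_i'$ be the outgoing momentum of a
particle with impact vector $\vec b$, with $p_i'=0$ for capture, and define
\begin{equation}
  \sigma_i^\ell=\lim_{b_1\rightarrow\infty}\bigg[\int_{b<b_1}
     \frac{p_i-p_i'}{p}\,d^2b-4\pi\kappa^2\nu_i\ln\frac{b_1}{\ell}\bigg].
\label{sigmai}
\end{equation}
The components of this vector describe the drag, lift and Magnus forces
\cite{Dyson}. The equation of motion in $g^0+h^R$ is
\begin{equation}
  \mu a_i=-{\cal B}_{ij}S^j+\int p^2\sigma_i^\ell\,dN+o(\mu^2).
\label{kerr}
\end{equation}
Here ${\cal B}_{ij}$ is the magnetic part of the Weyl tensor, which is the
symmetric part of $\epsilon_{ikl}R_{kljt}/2$. To derive Eq.~(\ref{kerr}) we
compute the effect of the spin on each flux in Eq.~(\ref{balance}).

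The only new gravitational term that survives the limit couples $\vec G$ to
${}_2H_{ti}$. The part of the pseudotensor quadratic in a stationary
$g_{ti}$ is $16\pi t^{ij}=\Omega_i\Omega_j-\frac12\delta_{ij}\Omega^2$,
where $\vec\Omega$ is the curl of $g_{ti}$. The hole and the background
contribute
\begin{equation}
  \Omega^S_i=-\frac{2}{r^3}\big[3(\vec S\cdot\vec n)n_i-S_i\big],\qquad
  \Omega^0_i=M_{ij}x^j=-2{\cal B}_{ij}x^j-8\pi(\vec\jmath\times\vec x)_i .
\end{equation}
In the second expression $M_{ij}=\epsilon_{ikl}R_{tjkl}$, and
$j^i=T^{ti}=\int Ep^i\,dN$ enters through $R_{ti}=-8\pi j_i$. The matrix
$M$ is tracefree, and the angular integral of the cross term is
\begin{equation}
  -\oint t^{ij}n_j\,dS=\tfrac16(2M_{ij}+M_{ji})S^j
    =-{\cal B}_{ij}S^j-\tfrac{4\pi}{3}(\vec\jmath\times\vec S)_i .
\label{spinflux}
\end{equation}

In the matter flux, the orbits with $b<b_1$ give the integral in
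Eq.~(\ref{sigmai}). On the others the spin adds the force
$E\,\vec p\times\vec\Omega^S$ per unit affine parameter. This force
perturbs the orbit in Eq.~(\ref{orbit}) by $O(\kappa^2/b^2)$. The impulse
due to the mass then changes by $O(p\kappa^3/b^3)$, up to an integrable
factor $(1-b^2/r^2)^{-1/2}$ near grazing incidence. Within the error
already present in Eq.~(\ref{far}), we may therefore integrate the new
force along straight lines. These fill the ball of radius $r$, less the
cylinder $b<b_1$.

The integral of $\vec\Omega^S$ over that region is a surface integral of
$\vec G$. The sphere gives $-16\pi\vec S/3$. For $r\gg b_1$ the wall of the
cylinder gives $4\pi\vec S$, plus a vector along $\vec\nu$ that drops out
of the force. This value does not depend on $b_1$, which also shows that
the limit in Eq.~(\ref{sigmai}) exists. The momentum lost by the matter in
unit time thus increases by
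$\frac{4\pi}{3}\int E\,\vec p\times\vec S\,dN
=\frac{4\pi}{3}\vec\jmath\times\vec S$. This cancels the last term of
Eq.~(\ref{spinflux}). The spin terms are $O(\kappa^2)$ in $\Sigma$, so the
estimates for slow particles hold as before, and Eq.~(\ref{kerr}) follows.

For a spinning test body, the spin-curvature force contains the full
Riemann tensor. Its Ricci part is the Magnus force
$4\pi\vec\jmath\times\vec S$ of Costa, Franco and Cardoso \cite{Costa}.
Equation (\ref{kerr}) shows that for a black hole this part is replaced by
the scattering term, and that including both would count the same momentum
transfer twice.

Our results require a nonzero rest mass and a nonzero velocity dispersion,
although either may be small. They do not cover exactly cold or massless
matter, or the instants at which a refocused wake brings a singularity back
to the worldline.

\end{document}
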